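\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathcal{P}[n]}
\newcommand{\mb}{\binom{n}{\lfloor n/2\rfloor}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\diag}{\operatorname{diag}}

\title{Set families with no ordered tilted pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For distinct sets $A,B\subset [n]$, write $A\lhd B$ if every element of $A\setminus B$ is smaller than every element of $B\setminus A$. A family $\A\subset\Pn$ is a \emph{$(p,q)$-tilted Sperner family with patterns} if it has no members $A\lhd B$ with $q|A\setminus B|=p|B\setminus A|$. Improving a result of Long, Gerbner and Vizer showed that such families have size $O(\sqrt{\log n}\cdot 2^n/\sqrt n)$.

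We determine the order of the largest such family for all positive integers $p$ and $q$. For $p\neq q$ it is $\Theta(2^n/\sqrt n)$, as conjectured by Gerbner and Vizer. For $p=q$ it is $\Theta(2^n/n^{3/2})$. We also show that if all pairs $A\lhd B$ are forbidden then the answer is $\Theta(2^n/n^2)$.
\end{abstract}

\section{Introduction}

Many questions in extremal set theory descend from Sperner's theorem \cite{Sperner}, which says that an antichain in $\Pn$ has at most $\mb$ members. Kalai asked what happens if, in place of containment, one forbids a fixed ratio $p:q$ between $|A\setminus B|$ and $|B\setminus A|$. Leader and Long \cite{Leader-Long} showed that for coprime $p<q$ the largest such family has size $(q-p+o(1))\mb$.

We study the ordered version of this question, which was introduced by Long \cite{Long}. For distinct $A,B\subset[n]$ we write $A\lhd B$ if $a<b$ for all $a\in A\setminus B$ and $b\in B\setminus A$. Given positive integers $p$ and $q$, we call $(A,B)$ a \emph{$(p,q)$-pair} if:
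\begin{enumerate}[(i)]
	\item $A\lhd B$, and
	\item $q|A\setminus B|=p|B\setminus A|$.
\end{enumerate}
A family with no $(p,q)$-pair is known as a \emph{$(p,q)$-tilted Sperner family with patterns}. Let
$$f(n,p,q):=\max\big\{|\A| : \A\subset\Pn \mbox{ contains no $(p,q)$-pair}\big\}.$$
This depends only on the ratio $p:q$, and reversing the order of $[n]$ shows that $f(n,p,q)=f(n,q,p)$. So we may assume that $p$ and $q$ are coprime and that $p\leq q$.

Long \cite{Long} proved that $f(n,1,2)\leq e^{O(\sqrt{\log n})}2^n/\sqrt n$. Gerbner and Vizer \cite{Gerbner-Vizer} improved this to $f(n,p,q)=O(\sqrt{\log n}\cdot 2^n/\sqrt n)$ for all $p$ and $q$. They conjectured that the correct order is $2^n/\sqrt n$ when $p\neq q$, and left open the order of magnitude when $p=q$. We settle both problems. The conjecture turns out to have a short proof, which also gives the dependence on $p$ and $q$ up to an absolute constant.

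\begin{thm}\label{thm: unequal}
Let $p<q$ be fixed coprime positive integers. Then for large $n$ we have
$$\frac q5\mb\leq f(n,p,q)\leq\big(p+q+o(1)\big)\mb.$$
\end{thm}

In particular, when $p/q$ is close to $1$ the ordered problem allows much larger families than the unordered one.

The case $p=q$ lies deeper. Two sets of the same size with $|A\triangle B|=2$ always form a $(1,1)$-pair in some order, and the usual packing argument then gives $f(n,1,1)=O(2^n/n)$. On the other hand, the two sets in a $(1,1)$-pair have different sums of elements, and fixing this sum gives $f(n,1,1)=\Omega(2^n/n^{3/2})$. Our main result is that the lower bound has the right order.

\begin{thm}\label{thm: equal}
We have
$$\frac{2\sqrt3-o(1)}{n}\mb\leq f(n,1,1)\leq\frac{16+o(1)}{n}\mb.$$
\end{thm}

One can also drop condition (ii) altogether. Sets with $A\lhd B$ or $B\lhd A$ are called \emph{strongly separated} by Leclerc and Zelevinsky \cite{Leclerc-Zelevinsky}. Let $g(n)$ be the largest size of a family $\A\subset\Pn$ with no two strongly separated members.

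\begin{thm}\label{thm: all}
We have $g(n)=\Theta(2^n/n^2)$.
\end{thm}

We deduce this from a Sperner theorem for codes on a ground set with several parts.

\begin{thm}\label{thm: parts}
Fix positive integers $k$ and $r$, and let $[n]=X_1\cup\dots\cup X_k$ be a partition into sets of size $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$. Suppose that for all distinct $A,B\in\A\subset\Pn$ we have $|A\triangle B|>2r$, and that $A\cap X_h$ and $B\cap X_h$ are incomparable for some $h\in[k]$. Then
$$|\A|=O_{k,r}\big(2^n n^{-r-k/2}\big).$$
\end{thm}

The case $k=1$ of Theorem \ref{thm: parts} is the theorem of Gunby, He, Narayanan and Spiro \cite{GHNS} on antichain codes. They showed that the saving of $n^{-1/2}$ from Sperner's theorem and the saving of $n^{-r}$ from the Hamming bound can be multiplied together. Theorem \ref{thm: equal} rests on the same phenomenon. We obtain it from a lower bound on the second moment of the number of members of a code which lie on a random chain.

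There is other work close to these results. Karpas and Long \cite{Karpas-Long} forbade only the $(1,1)$-pairs with one given value $d$ of $|A\setminus B|$, and proved the bound $O(d^2 2^n/n)$. Their constructions control the sum of the elements of a set, or confine the walk associated with it to a strip, and we use both devices in our lower bounds. Theorem \ref{thm: equal} shows that forbidding all values of $d$ together saves a further factor of $\sqrt n$ over the case $d=1$.

Theorems \ref{thm: equal} and \ref{thm: all} are also related to the Erd\H{o}s--Moser problem. Given real numbers $a_1<\dots<a_n$, the sets $A$ with a prescribed value of $\sum_{i\in A}a_i$ contain no $(1,1)$-pair. If $|A|$ is prescribed as well, then no two of them are strongly separated. So Theorem \ref{thm: equal} contains the bound $O(2^n/n^{3/2})$ of S\'ark\"ozy and Szemer\'edi \cite{Sarkozy-Szemeredi} for the number of sets of the first kind, and Theorem \ref{thm: all} contains the bound $O(2^n/n^2)$ of Hal\'asz \cite{Halasz} for the second. Stanley \cite{Stanley} determined the largest size of a family of $k$-sets in which no member is obtained from another by moving elements to the right. Theorem \ref{thm: equal} shows that, up to a constant factor in the total over all $k$, it is enough to forbid those moves in which all vacated positions precede all new ones.
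\vspace{2mm}

\textbf{Notation:} We write $[n]=\{1,\dots,n\}$, $\Pn$ for its power set, and $\binom Xt$ for the collection of $t$-element subsets of $X$. A \emph{random chain} in a set $X$ of size $m$ is a sequence $S_0\subset\dots\subset S_m$, where $S_t$ consists of the first $t$ elements in a uniformly random ordering of $X$. For real symmetric matrices, $K\succeq K'$ means that $K-K'$ is positive semidefinite. All asymptotics are as $n\to\infty$ with the other parameters fixed.

Given a partition $[n]=X_1\cup\dots\cup X_k$, the \emph{profile} of $A\subset [n]$ is the vector $(|A\cap X_h|)_{h\in[k]}$. A profile $(t_1,\dots,t_k)$ is \emph{central} if $|t_h-|X_h|/2|\leq n^{3/5}$ for all $h$. By Hoeffding's inequality,
\begin{equation}\label{eq: noncentral}
\big|\{A\subset[n]: \mbox{the profile of $A$ is not central}\}\big|\leq 2k\,e^{-2n^{1/5}}2^n .
\end{equation}

\section{Unequal ratios}

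This section contains the proof of Theorem \ref{thm: unequal}. Given positive integers $p$ and $q$, put
$$\ell=\Big\lfloor\frac{pn}{p+q}\Big\rfloor,\qquad m=n-\ell,\qquad L=[\ell],\qquad R=[n]\setminus L,$$
and take profiles $(i,j)$ with respect to $L\cup R$. For $c\in\mathbb Z$, let $\Lambda_c$ be the set of central profiles with $qi+pj=c$. Let $w_c$ be the maximum of $\binom\ell i\binom mj$ over $(i,j)\in\Lambda_c$, with $w_c=0$ if $\Lambda_c$ is empty. For a family $\A\subset\Pn$, let $\alpha(i,j)$ be the proportion of the sets of profile $(i,j)$ which belong to $\A$, and let
$$\lambda_c=\sum_{(i,j)\in\Lambda_c}\alpha(i,j).$$
The following estimate will be used again for $p=q=1$.

\begin{lem}\label{lem: lines}
For fixed positive integers $p$ and $q$, every $\A\subset\Pn$ satisfies
$$|\A|\leq\big(p+q+o(1)\big)\mb\max_c\lambda_c+4e^{-2n^{1/5}}2^n.$$
\end{lem}

\begin{proof}
At most $\sum_c\lambda_cw_c$ members of $\A$ have a central profile, so by \eqref{eq: noncentral} it suffices to bound $\sum_cw_c$. Let $(i,j)\in\Lambda_c$ and write $x=i-\ell/2$ and $y=j-m/2$. Since $|x|,|y|\leq n^{3/5}$, Stirling's formula gives
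$$\binom\ell i\binom mj=\big(1+o(1)\big)\frac{2^{n+1}}{\pi\sqrt{\ell m}}\exp\Big(-\frac{2x^2}{\ell}-\frac{2y^2}{m}\Big),$$
uniformly in $(i,j)$. Put $c_0=(q\ell+pm)/2$ and $V=q^2\ell+p^2m$. Then $qx+py=c-c_0$, so $x^2/\ell+y^2/m\geq(c-c_0)^2/V$ by the Cauchy--Schwarz inequality. As $\sum_{c\in\mathbb Z}e^{-2(c-c_0)^2/V}\leq1+\sqrt{\pi V/2}$, we get
$$\sum_cw_c\leq\big(1+o(1)\big)2^n\sqrt{\frac2\pi}\sqrt{\frac{q^2}m+\frac{p^2}\ell}
=\big(p+q+o(1)\big)2^n\sqrt{\frac2{\pi n}}.$$
The right hand side is $(p+q+o(1))\mb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: unequal}]
For the upper bound we use Lubell's argument \cite{Lubell} with one chain in each part, as in the two-part Sperner theorem of Katona \cite{Katona} and Kleitman \cite{Kleitman}. Suppose that $\A$ has no $(p,q)$-pair. Let $(S_i)$ and $(T_j)$ be independent random chains in $L$ and $R$. Take $(i,j),(i',j')\in\Lambda_c$ with $i>i'$, so that $j<j'$, and let $A=S_i\cup T_j$ and $B=S_{i'}\cup T_{j'}$. Then $A\setminus B\subset L$ and $B\setminus A\subset R$, and
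$$q|A\setminus B|=q(i-i')=p(j'-j)=p|B\setminus A|.$$
Thus $(A,B)$ is a $(p,q)$-pair. It follows that
\begin{equation}\label{eq: at most one}
N_c:=\big|\{(i,j)\in\Lambda_c:S_i\cup T_j\in\A\}\big|\in\{0,1\}.
\end{equation}
Hence $\lambda_c=\E N_c\leq1$ for every $c$, and Lemma \ref{lem: lines} gives the upper bound. Note that \eqref{eq: at most one} also holds when $p=q$.

For the lower bound, let $W_A(t)=|A\cap[t]|-t/2$, and let $\B$ be the family of all $A\subset[n]$ with $|W_A(t)|<\sqrt n$ for every $t\in[n]$. For a uniformly random $A$ the variance of $W_A(n)$ is $n/4$, so $|\B|\geq\frac34\cdot2^n$ by Kolmogorov's maximal inequality.

Suppose that $(A,B)$ is a $(p,q)$-pair in $\B$. Since $p$ and $q$ are coprime, we have $|A\setminus B|=pd$ and $|B\setminus A|=qd$ for some integer $d\geq1$. Taking $t=\max(A\setminus B)$, we find
$$qd=\big(W_B(n)-W_B(t)\big)-\big(W_A(n)-W_A(t)\big)<4\sqrt n.$$
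So $1\leq d<h$, where $h=\lceil4\sqrt n/q\rceil$. Now colour each $C\in\B$ by the residue of $\lfloor|C|/(q-p)\rfloor$ modulo $h$. As $|B|-|A|=(q-p)d$, the sets $A$ and $B$ have different colours. Therefore no colour class contains a $(p,q)$-pair, and
$$f(n,p,q)\geq\frac{3\cdot2^n}{4h}=\Big(\frac3{16}\sqrt{\frac\pi2}-o(1)\Big)q\mb.$$
Since $\frac3{16}\sqrt{\pi/2}>\frac15$, the theorem follows.
\end{proof}

\section{Equal ratios}

We now turn to Theorem \ref{thm: equal}. In view of Lemma \ref{lem: lines}, our task is to improve the bound $\lambda_c\leq1$ to $\lambda_c=O(1/n)$. By \eqref{eq: at most one} the variance of $N_c$ is $\lambda_c-\lambda_c^2$. We will show that this variance is at least $(1-O(1/n))\lambda_c$.

\subsection{Upper bound on $f(n,1,1)$}

We first describe the correlations along a random chain $(S_t)$ in a set $X$ of size $m$. Give real functions on $\binom Xt$ the inner product $\langle u,v\rangle=\E\,u(S_t)v(S_t)$. For such a function $u$, define $Uu$ on $\binom X{t+1}$ and $Du$ on $\binom X{t-1}$ by
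$$Uu(Z)=\frac1{|Z|}\sum_{x\in Z}u(Z\setminus\{x\}),\qquad
Du(Z)=\frac1{|X\setminus Z|}\sum_{x\in X\setminus Z}u(Z\cup\{x\}).$$
These are the conditional expectations of $u(S_t)$ given $S_{t+1}$ and given $S_{t-1}$. In particular they preserve means, have norm at most $1$, and are adjoint to each other. We set $Du=0$ if $t=0$ and $Uu=0$ if $t=m$.

The next lemma is a standard consequence of the commutation relation between $U$ and $D$ (see \cite{Proctor} or \cite{Srinivasan}). We include the proof to fix our normalisation.

\begin{lem}\label{lem: basis}
There are a finite set $\Gamma$, functions $\phi_{\gamma,t}$ on $\binom Xt$ for $\gamma\in\Gamma$ and $0\leq t\leq m$, and numbers $\mu_\gamma(t)\in[0,1]$ for $\gamma\in\Gamma$ and $0\leq t<m$, such that:
\begin{enumerate}[(i)]
	\item for each $t$, the non-zero functions $\phi_{\gamma,t}$ form an orthonormal basis;
	\item $U\phi_{\gamma,t}=\mu_\gamma(t)\phi_{\gamma,t+1}$ and $D\phi_{\gamma,t+1}=\mu_\gamma(t)\phi_{\gamma,t}$, where $\mu_\gamma(t)=0$ if either $\phi_{\gamma,t}$ or $\phi_{\gamma,t+1}$ is zero;
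	\item for one index $\gamma$, which we call trivial, all $\phi_{\gamma,t}$ and all $\mu_\gamma(t)$ equal $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Counting the ways to add and remove an element in either order, we see that on $\binom Xt$
$$(t+1)(m-t)\,DU-t(m-t+1)\,UD=(m-2t)I.$$
So for $t<m$ every eigenvector of $UD$ is an eigenvector of $DU$.

Start with the constant function $1$ on $\binom X0$, and give it the trivial index. Suppose that $t<m$ and that we have an orthonormal basis $(\phi_{\gamma,t})$ on $\binom Xt$ consisting of eigenvectors of $UD$. These are eigenvectors of $DU$ too, with eigenvalues $\mu_\gamma(t)^2$, where $\mu_\gamma(t)=\|U\phi_{\gamma,t}\|\in[0,1]$. Hence the functions $U\phi_{\gamma,t}$ are orthogonal. When $\mu_\gamma(t)>0$, put $\phi_{\gamma,t+1}=U\phi_{\gamma,t}/\mu_\gamma(t)$. Then $D\phi_{\gamma,t+1}=\mu_\gamma(t)\phi_{\gamma,t}$, so $\phi_{\gamma,t+1}$ is an eigenvector of $UD$. These functions form an orthonormal basis for the image of $U$. Its orthogonal complement is the kernel of $D$, and we add an orthonormal basis of this kernel, using new indices. This completes the inductive step. All functions and numbers left undefined are set to zero.
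\end{proof}

For $s\leq t$, put
$$K_\gamma(s,t)=K_\gamma(t,s)=\mu_\gamma(s)\mu_\gamma(s+1)\cdots\mu_\gamma(t-1),$$
so that $K_\gamma(t,t)=1$. If $s\leq t$ and $\phi_{\gamma,s}$ and $\phi_{\gamma',t}$ are non-zero, then Lemma \ref{lem: basis} gives
\begin{equation}\label{eq: correlation}
\E\,\phi_{\gamma,s}(S_s)\phi_{\gamma',t}(S_t)=\langle U^{t-s}\phi_{\gamma,s},\phi_{\gamma',t}\rangle
=\begin{cases}K_\gamma(s,t)&\mbox{if }\gamma=\gamma',\\0&\mbox{otherwise.}\end{cases}
\end{equation}
Our second lemma bounds matrices of this form from below by diagonal matrices. Part (ii) will be needed in Section \ref{sec: parts}.

\begin{lem}\label{lem: matrix}
Let $\eta_0,\dots,\eta_{h-1}\in[0,1]$ and $\eta_{-1}=\eta_h=0$. Let $K$ be the symmetric matrix with $K(s,t)=\eta_s\cdots\eta_{t-1}$ for $0\leq s\leq t\leq h$, and let $x=(x_0,\dots,x_h)$ be a real vector.
\begin{enumerate}[(i)]
	\item We have $x^TKx\geq\sum_t(1-\eta_{t-1})(1-\eta_t)x_t^2$.
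	\item If $x_tx_{t+1}=0$ for all $t<h$, then $x^TKx\geq\sum_t(1-\eta_{t-1}^2)(1-\eta_t^2)x_t^2$.
\end{enumerate}
\end{lem}

\begin{proof}
By continuity we may assume that all $\eta_t<1$. Define a linear map $M:\xi\mapsto z$ by $z_0=\xi_0$ and $z_{t+1}=\eta_tz_t+(1-\eta_t^2)^{1/2}\xi_{t+1}$. If the $\xi_t$ are independent with mean $0$ and variance $1$, then $z$ has covariance matrix $K$. Thus $K=MM^T$ is positive definite, and for every $y$ we have
\begin{equation}\label{eq: inverse}
y^TK^{-1}y=y_0^2+\sum_{t<h}\frac{(y_{t+1}-\eta_ty_t)^2}{1-\eta_t^2}
=\sum_ty_t^2+\sum_{t<h}\frac{\eta_t^2(y_t^2+y_{t+1}^2)-2\eta_ty_ty_{t+1}}{1-\eta_t^2}.
\end{equation}
Let $\theta_t=\eta_t$ in case (i) and $\theta_t=\eta_t^2$ in case (ii). Put $d_t=(1-\theta_{t-1})(1-\theta_t)$ and $y_t=d_tx_t$. The $t$th term of the last sum in \eqref{eq: inverse} is at most $\frac{\theta_t}{1-\theta_t}(y_t^2+y_{t+1}^2)$. In case (i) this is because $-2y_ty_{t+1}\leq y_t^2+y_{t+1}^2$, and in case (ii) because $y_ty_{t+1}=0$. Therefore
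$$y^TK^{-1}y\leq\sum_t\Big(1+\frac{\theta_{t-1}}{1-\theta_{t-1}}+\frac{\theta_t}{1-\theta_t}\Big)y_t^2
\leq\sum_t\frac{y_t^2}{d_t}=\sum_td_tx_t^2.$$
Expanding $(x-K^{-1}y)^TK(x-K^{-1}y)\geq0$ now gives
$$x^TKx\geq2x^Ty-y^TK^{-1}y\geq\sum_td_tx_t^2.$$
This proves both parts.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm: equal}]
Suppose that $\A$ has no $(1,1)$-pair. We use the notation of Section 2 with $p=q=1$, so that $\ell=\lfloor n/2\rfloor$ and $m=\lceil n/2\rceil$. Fix $c$ with $\lambda_c>0$. By Lemma \ref{lem: lines} it is enough to show that $\lambda_c\leq(8+o(1))/n$, uniformly in $c$.

Let $t$ range over the interval of integers with $0\leq t\leq\ell$ and $0\leq c-t\leq m$. If $(t,c-t)$ is central, let $u_t$ be the indicator function of $\A$ on $\binom Lt\times\binom R{c-t}$, and otherwise let $u_t=0$. Write $\alpha_t$ for the mean of $u_t$. Then
$$N_c=\sum_tu_t(S_t,T_{c-t})\qquad\mbox{and}\qquad\lambda_c=\sum_t\alpha_t.$$
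For large $n$ we have $u_t=0$ at both ends of the interval. The sums over $t$ below are taken over those $t$ with $u_t\neq0$.

Let $U_L,D_L$ and $U_R,D_R$ be the operators $U,D$ acting on the first and on the second variable. We claim that
\begin{equation}\label{eq: shadows}
\|Pu_t\|^2\leq\frac{4+o(1)}n\,\alpha_t\qquad\mbox{for each }P\in\{U_L,D_L,U_R,D_R\}.
\end{equation}
Indeed, each value of $Pu_t$ is an average of $u_t$ over $(1+o(1))n/4$ sets. Any two of these sets have the same size and are at distance $2$, so they form a $(1,1)$-pair in some order. Hence at most one of them lies in $\A$, and $0\leq Pu_t\leq(4+o(1))/n$. Since $Pu_t$ has mean $\alpha_t$, this gives \eqref{eq: shadows}.

Apply Lemma \ref{lem: basis} to $L$ to obtain $\phi_{\beta,i}$ and $\mu_\beta(i)$, and to $R$ to obtain $\psi_{\gamma,j}$ and $\nu_\gamma(j)$. Put
$$x_{\beta\gamma}(t)=\langle u_t,\phi_{\beta,t}\otimes\psi_{\gamma,c-t}\rangle
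\qquad\mbox{and}\qquad
\eta_{\beta\gamma}(t)=\mu_\beta(t)\,\nu_\gamma(c-t-1).$$
Let $K_{\beta\gamma}$ be the symmetric matrix with entries $\eta_{\beta\gamma}(s)\cdots\eta_{\beta\gamma}(t-1)$ for $s\leq t$. We expand each $u_t$ in the product basis. As the two chains are independent, \eqref{eq: correlation} gives
$$\E N_c^2=\sum_{\beta,\gamma}x_{\beta\gamma}^TK_{\beta\gamma}\,x_{\beta\gamma}.$$
We bound each term using Lemma \ref{lem: matrix}(i). When $\beta$ and $\gamma$ are both trivial, the lemma gives the lower bound $0$, while the term itself equals $(\sum_t\alpha_t)^2=\lambda_c^2$. So we may add $\lambda_c^2$ to the total of these bounds, and we obtain
\begin{equation}\label{eq: second moment}
\E N_c^2\geq\lambda_c^2+\sum_t\sum_{\beta,\gamma}\big(1-\eta_{\beta\gamma}(t-1)-\eta_{\beta\gamma}(t)\big)x_{\beta\gamma}(t)^2.
\end{equation}
By Parseval's identity, $\sum_{\beta,\gamma}x_{\beta\gamma}(t)^2=\|u_t\|^2=\alpha_t$. Also
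$$\eta_{\beta\gamma}(t-1)+\eta_{\beta\gamma}(t)\leq\tfrac12\Big(\mu_\beta(t-1)^2+\nu_\gamma(c-t)^2+\mu_\beta(t)^2+\nu_\gamma(c-t-1)^2\Big).$$
Multiplying by $x_{\beta\gamma}(t)^2$ and summing, Lemma \ref{lem: basis}(ii) and \eqref{eq: shadows} give
\begin{align*}
\sum_{\beta,\gamma}\big(\eta_{\beta\gamma}(t-1)+\eta_{\beta\gamma}(t)\big)x_{\beta\gamma}(t)^2
&\leq\tfrac12\Big(\|D_Lu_t\|^2+\|U_Ru_t\|^2+\|U_Lu_t\|^2+\|D_Ru_t\|^2\Big)\\
&\leq\frac{8+o(1)}n\,\alpha_t.
\end{align*}
Finally, $\E N_c^2=\E N_c=\lambda_c$ by \eqref{eq: at most one}. Thus \eqref{eq: second moment} becomes
$$\lambda_c\geq\lambda_c^2+\Big(1-\frac{8+o(1)}n\Big)\lambda_c,$$
and so $\lambda_c\leq(8+o(1))/n$.
\end{proof}

\subsection{Lower bound on $f(n,1,1)$}

For $A\subset[n]$, let
$$\tau(A)=\sum_{i\in A}\Big(i-\frac{n+1}2\Big).$$
If $(A,B)$ is a $(1,1)$-pair, then $\tau(B)-\tau(A)=\sum_{i\in B\setminus A}i-\sum_{i\in A\setminus B}i\geq1$. So for every real $z$ the family $\{A:z\leq\tau(A)<z+1\}$ has no $(1,1)$-pair.

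For a uniformly random $A$, the variable $\tau(A)$ has mean $0$ and variance $\sigma^2=n(n^2-1)/48$. It is a sum of independent terms of size $o(\sigma)$, so $\tau(A)/\sigma$ converges in distribution to a standard normal variable. For fixed $\varepsilon>0$, the interval $[-\varepsilon\sigma,\varepsilon\sigma]$ is covered by at most $2\varepsilon\sigma+1$ intervals $[z,z+1)$. One of these therefore contains $\tau(A)$ with probability at least $(e^{-\varepsilon^2/2}-o(1))/(\sigma\sqrt{2\pi})$. As $\varepsilon$ is arbitrary,
$$f(n,1,1)\geq\big(1-o(1)\big)\frac{2^n}{\sigma\sqrt{2\pi}}=\frac{2\sqrt3-o(1)}n\mb.$$
This finishes the proof of Theorem \ref{thm: equal}.

\section{Strongly separated pairs}\label{sec: parts}

To prove Theorem \ref{thm: parts} we run the same argument on a full product of chains. We restrict to profiles in one residue class so that Lemma \ref{lem: matrix}(ii) applies.

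\begin{proof}[Proof of Theorem \ref{thm: parts}]
Divide the central profiles into $(2r)^k$ classes according to their residues modulo $2r$. Fix one class $I=I_1\times\dots\times I_k$. For $\bt\in I$, let $u_\bt$ be the indicator function of $\A$ on $\prod_h\binom{X_h}{t_h}$, and let $\alpha_\bt$ be its mean. Put $\lambda=\sum_{\bt\in I}\alpha_\bt$. There are $O(2^nn^{-k/2})$ sets with any given profile. So by \eqref{eq: noncentral} it is enough to prove that $\lambda=O(n^{-r})$.

Take independent random chains $(S^h_t)$ in the sets $X_h$, and let
$$N=\sum_{\bt\in I}u_\bt\big(S^1_{t_1},\dots,S^k_{t_k}\big).$$
Any two sets of the form $S^1_{t_1}\cup\dots\cup S^k_{t_k}$ are comparable in every part. Hence $N\in\{0,1\}$ and $\E N^2=\lambda$.

Let $U_h$ and $D_h$ be the operators $U$ and $D$ acting on the $h$th variable. Each value of $U_h^ru_\bt$ is an average of $u_\bt$ over $\binom{t_h+r}r$ sets, and each value of $D_h^ru_\bt$ is an average over $\binom{|X_h|-t_h+r}r$ sets. In both cases these sets are at distance at most $2r$ from each other, so at most one of them lies in $\A$. As in \eqref{eq: shadows}, it follows that
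\begin{equation}\label{eq: r shadows}
\|U_h^ru_\bt\|^2+\|D_h^ru_\bt\|^2=O(n^{-r})\,\alpha_\bt.
\end{equation}

Apply Lemma \ref{lem: basis} to each $X_h$. For a tuple of indices $\gamma=(\gamma_1,\dots,\gamma_k)$ and $\bt\in I$, let $x_\gamma(\bt)=\langle u_\bt,\phi_{\gamma_1,t_1}\otimes\dots\otimes\phi_{\gamma_k,t_k}\rangle$. Let $K'_{\gamma_h}$ be the submatrix of $K_{\gamma_h}$ with rows and columns in $I_h$. By \eqref{eq: correlation},
\begin{equation}\label{eq: tensor}
\E N^2=\sum_\gamma x_\gamma^T\big(K'_{\gamma_1}\otimes\dots\otimes K'_{\gamma_k}\big)x_\gamma.
\end{equation}
For $t\in I_h$, put $a_{\gamma_h}(t)=K_{\gamma_h}(t-r,t)$ and $b_{\gamma_h}(t)=K_{\gamma_h}(t,t+r)$. These are defined when $n$ is large. The submatrix of $K_{\gamma_h}$ on a residue class modulo $r$ has the form required in Lemma \ref{lem: matrix}, and no two elements of $I_h$ are consecutive in their class modulo $r$. Part (ii) of that lemma therefore gives
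$$K'_{\gamma_h}\succeq\diag\Big(\big(1-a_{\gamma_h}(t)^2\big)\big(1-b_{\gamma_h}(t)^2\big)\Big)_{t\in I_h}\succeq0.$$
Inequalities between positive semidefinite matrices are preserved by tensor products. So the term of \eqref{eq: tensor} with index $\gamma$ is at least
$$\sum_{\bt\in I}x_\gamma(\bt)^2\prod_{h\in[k]}\big(1-a_{\gamma_h}(t_h)^2\big)\big(1-b_{\gamma_h}(t_h)^2\big).$$
When every $\gamma_h$ is trivial this bound is $0$, and the term equals $\lambda^2$. Using $\prod_i(1-z_i)\geq1-\sum_iz_i$ for $z_i\in[0,1]$, we conclude that
\begin{align*}
\lambda=\E N^2&\geq\lambda^2+\sum_{\bt\in I}\sum_\gamma x_\gamma(\bt)^2\Big(1-\sum_{h\in[k]}\big(a_{\gamma_h}(t_h)^2+b_{\gamma_h}(t_h)^2\big)\Big)\\
&=\lambda^2+\sum_{\bt\in I}\Big(\alpha_\bt-\sum_{h\in[k]}\big(\|D_h^ru_\bt\|^2+\|U_h^ru_\bt\|^2\big)\Big).
\end{align*}
By \eqref{eq: r shadows}, the last expression is at least $\lambda^2+\lambda-O(n^{-r})\lambda$. Hence $\lambda=O(n^{-r})$.
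\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: all}]
Suppose that no two members of $\A$ are strongly separated. Let $X_1=[\lfloor n/2\rfloor]$ and $X_2=[n]\setminus X_1$, and let $A,B\in\A$ be distinct. Comparable sets are strongly separated, and so are sets with $|A\setminus B|=|B\setminus A|=1$. Hence $|A\triangle B|>2$. If $A$ and $B$ were comparable in both $X_1$ and $X_2$, then either they would be comparable, or one of $A\setminus B$ and $B\setminus A$ would lie in $X_1$ and the other in $X_2$. In each case they would be strongly separated. So Theorem \ref{thm: parts} applies with $k=2$ and $r=1$, and gives $|\A|=O(2^n/n^2)$.

For the lower bound, take $\tau$ and $\sigma$ as in Section 3.2. By Chebyshev's inequality, at least half of all sets $A\subset[n]$ satisfy both $||A|-n/2|\leq\sqrt n$ and $|\tau(A)|\leq2\sigma$. Since $2\tau(A)$ is an integer, the pair $(|A|,\tau(A))$ takes $O(n^2)$ values on these sets. Some value is therefore taken $\Omega(2^n/n^2)$ times. Two strongly separated sets of the same size form a $(1,1)$-pair, and so have different values of $\tau$. Thus $g(n)=\Omega(2^n/n^2)$.
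\end{proof}

\section{Concluding remarks and open problems}

We have found the order of magnitude of $f(n,p,q)$ for all positive $p$ and $q$, but not the leading constants. For the ratio $1:2$ considered by Long, the middle layer and Theorem \ref{thm: unequal} give
$$1\leq f(n,1,2)\Big/\mb\leq3+o(1).$$
Does this ratio converge, and is its limit larger than $1$? In Theorem \ref{thm: equal} the constant lies between $2\sqrt3$ and $16$. We do not know whether fixing the sum of the elements in each layer is asymptotically optimal.

Sperner's theorem and Theorem \ref{thm: all} can be viewed as the first two cases of a single problem. For distinct $A,B\subset[n]$, list the elements of $A\triangle B$ in increasing order, and count how often the list switches between $A\setminus B$ and $B\setminus A$. Let $g_s(n)$ be the largest size of a family in which every two members have more than $s$ switches. Then $g_0(n)=\mb$ and $g_1(n)=g(n)$. If there are at most $s$ switches, then some polynomial of degree at most $s$ is positive on $A\setminus B$ and negative on $B\setminus A$. Fixing the power sums $\sum_{i\in A}i^j$ for $0\leq j\leq s$ therefore shows that
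$$g_s(n)=\Omega_s\big(2^nn^{-(s+1)^2/2}\big).$$
This is the correct order for $s=0$ and $s=1$. What is the order of $g_2(n)$?

\end{document}
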